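# Joinings of Multiscale Substitution Tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiscale substitution tilings define uniquely ergodic systems that are renormalized by a flow, as horocycle flows are. We prove the analogue of Ratner's joinings theorem for almost every scheme on an interval, and in particular for almost every $\alpha$-Kakutani scheme. Every ergodic self-joining is the product measure or the graph of a translation, and distinct schemes generate disjoint systems. These systems have no proper factors, have no symmetries other than translations, and are disjoint from the Möbius function. In every dimension, we prove that two incommensurable schemes with algebraic scaling constants generate disjoint systems unless their scales generate commensurable groups.

**Mathematics Subject Classification (2020).** 37B52, 37A05, 52C23 (Primary); 11N37, 28A80 (Secondary).

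## 1. Introduction

A multiscale substitution scheme cuts each of finitely many prototiles into rescaled prototiles, using several scaling constants. Inflating a tile, and cutting every piece whose volume exceeds one, produces tilings of $\mathbb R^d$. The simplest example is the $\alpha$-Kakutani scheme, which cuts an interval in the ratio $\alpha:1-\alpha$. Smilansky and Solomon [SS] proved that for an irreducible incommensurable scheme, the translation action on the tiling space is minimal and uniquely ergodic. They also noted that inflation defines a semi-flow $F_t$ with
$$F_t(\mathcal T-x)=F_t(\mathcal T)-e^tx,$$
which is the relation between the geodesic and horocycle flows. In this analogy, their theorem corresponds to Furstenberg's [F]. The rigidity theory of horocycle flows rests on a further result, Ratner's classification of joinings [R].

Unique ergodicity describes one tiling on average. This leaves a natural question: what can be seen when two multiscale substitution tilings are laid on top of each other?

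The possible statistics of such a superposition are the *joinings*, that is, the probability measures on the product of the tiling spaces that are invariant under simultaneous translation. Two systems are *disjoint* if the product measure is their only joining. Isomorphisms and factors give rise to joinings, so a classification of joinings also decides when two schemes generate the same system.

Ratner's method follows nearby orbits as they slowly drift apart. Two tilings that share a large supertile, however, may differ abruptly beyond its boundary. We use exact repetition instead. A supertile contains exponentially many tiles but only polynomially many shapes, and exchanging equal tiles does not change it. By the Cauchy–Schwarz inequality, anything that correlates with the supertile must correlate with its own translates by the exchange vectors.

In any dimension, this observation and a sum-product theorem confine correlations to a very thin set of relative scales. In dimension one, applying it twice reduces every superposition to a countable list of special ones, which we study by varying the scheme. The results are summarized below, with the sections in which they are stated precisely and proved.

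**Rigidity results.** *For almost every subdivision of an interval into $N\ge2$ subintervals, every ergodic self-joining is the product measure or the graph of a translation. Any two distinct schemes in this set of full measure generate disjoint systems (§7).*

**Structural results.** *These systems have minimal self-joinings of all orders, no proper factors and no automorphisms other than translations. Almost every tiling has a unique hierarchy of supertiles (§7).*

**Disjointness results.** *In every dimension, two irreducible incommensurable schemes with algebraic scaling constants generate disjoint systems, unless the lengths of closed paths in their graphs span the same rational vector space. In particular, the square and triangle systems of [SS] are disjoint (§3).*

**Arithmetic results.** *For almost every scheme on an interval, every orbit satisfies the conclusion of Sarnak's Möbius disjointness conjecture (§8).*

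The rigidity results do not cover any specified parameter. In particular, we do not classify the self-joinings of the $\frac13$-Kakutani system of Frank and Sadun [FS], or those of the planar examples.

To our knowledge, joinings of multiscale substitution tilings have not been studied before. Minimal self-joinings are known for the flow of del Junco and Park [dJP], for the tilings generated by two particular symbolic substitutions [Son], and for typical Arnol'd flows [Z]. Disjointness results for other parabolic flows appear in [KLU]. These works rely on a controlled drift between orbits.

Several of our tools come from elsewhere. Following pairs of overlapping tiles is the idea behind Solomyak's overlap algorithm [Sol]. The Takagi function was identified as a parameter derivative by Hata and Yamaguti [HY], and §5 is a transversality argument in the tradition of [PS]. The use of Bourgain's theorem [Bo] to obtain cancellation follows [BD], and §8 adapts [K] and [BSZ].

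## 2. Substitution schemes and test functions

### 2.1. Schemes and tiling spaces

A scheme $\sigma$ in $\mathbb R^d$ consists of finitely many prototiles $\tau_j$, and a tessellation of each by finitely many smaller homothetic copies of prototiles. The prototiles are bounded sets of unit volume with boundary of measure zero. A *tile* of type $j$ is a set $T=\phi_T(\tau_j)$, where $\phi_T(x)=|T|x+c_T$, and $|T|>0$ is its *scale*.

Repeated substitution defines the *descendants* $S\preceq T$, among which we count $T$. For $L\le|T|$, the maximal descendants of scale at most $L$ form a tessellation $\mathcal D_L(T)$ of $T$ by tiles of scale $\asymp L$. Let $P(T)$ be the union of the boundaries of the tiles in $\mathcal D_1(T)$. It is a point of the compact space $\mathscr C$ of closed sets, with the Chabauty–Fell topology. The tiling space $\mathbb X_\sigma$ consists of the limits of $P(T)$ as $T$ exhausts $\mathbb R^d$.

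The graph $G_\sigma$ has an edge of length $\log(1/a)$ from $i$ to $j$ for each tile of type $j$ and scale $a$ in the tessellation of $\tau_i$. Let $\Gamma_\sigma\subset\mathbb R$ be the group generated by the lengths of its closed paths. **All schemes are assumed to be irreducible and incommensurable**, that is, $G_\sigma$ is strongly connected and $\Gamma_\sigma$ has rank at least two. We use the following facts.

- The translation action on $\mathbb X_\sigma$ is minimal, tiles appear in infinitely many scales, and there is a unique invariant probability measure $\mu_\sigma$ [SS, Theorems 5.2, 6.1, 10.1].
- The number of translation classes in $\mathcal D_{e^{-n}}(\tau_j)$ is bounded by a polynomial in $n$ [SS, Lemma 8.4].

The tiles containing a uniformly random point of $T$ follow a Markov chain on $G_\sigma$. Its loops between successive visits to a vertex are independent and identically distributed, with exponential tails, and their lengths generate $\Gamma_\sigma$.

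**Lemma 2.1.** *Let $\chi:\mathbb R\to\mathbb R$ be additive, and not a multiple of the identity on $\Gamma_\sigma$. For every interval $B$ of length at most $n^{1/3}$, the tiles $S\in\mathcal D_{e^{-n}}(\tau_j)$ with $\chi(\log|S|)\in B$ have total volume $O(n^{-1/10})$.*

*Proof.* Let $\ell_k$ be the lengths of the loops at $j$. Choose $m$ so that $Y_k=\chi(\ell_k)-m\ell_k$ has mean zero. By hypothesis, its variance is positive. Let $k^*$ be the number of loops completed by time $n$. Outside an event of probability $O(n^{-0.2})$ we have
$$-\chi(\log|S|)=mn+\sum_{k\le k^*}Y_k+O(n^{0.1}),\qquad |k^*-n/\mathbb E\ell_1|\le n^{0.6}.$$
By Kolmogorov's inequality, outside another such event, replacing $k^*$ by $\lfloor n/\mathbb E\ell_1\rfloor$ changes the sum by at most $n^{0.4}$. The Berry–Esseen theorem now gives the bound. ∎

### 2.2. Test functions

A *test function* $\psi$ assigns to each type $j$ a real function in $C_c(\mathbb R\times\operatorname{int}\tau_j)$, with $\int\psi(s,y)\,dy=0$ for every $s$. Put
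$$\Phi_{T,t}(x)=\sum_{S\preceq T}\psi\big(t+\log|S|,\phi_S^{-1}x\big),\qquad \Phi_T=\Phi_{T,0}.$$
For a second test function $\psi'$, possibly of another scheme, we write $\Psi$ in place of $\Phi$.

At each point, boundedly many terms are non-zero. Hence these functions are uniformly bounded and uniformly continuous in $t$. They tend weakly to zero as $t\to\infty$. Furthermore:

- $\Phi_{T,t}=\Phi_{S,t}$ on a descendant $S$, provided $e^t|S|$ is large;
- $\Phi_{gT,t}(gx)=\Phi_{T,t+\log a}(x)$ for $g(x)=ax+b$ with $a>0$.

Fix a countable family $\mathcal A$ of smooth test functions that is $L^1$-dense among all test functions.

**Lemma 2.2.** *Let $f\in C(\mathscr C)$ satisfy $\int f\,d\mu_\sigma=0$, and let $\varepsilon>0$. There is $\psi\in\mathcal A$ such that, for every large cube $Q$ and every tile $T\supset Q$,*
$$\frac1{\operatorname{vol}Q}\int_Q|f(P(T)-x)-\Phi_T(x)|\,dx<\varepsilon .$$

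*Proof.* The formula for $\Phi_T$ makes sense for any bounded, compactly supported, almost everywhere continuous function $\beta$. For $\beta\ge0$, the renewal theorem gives
$$\limsup_{|T|\to\infty}\frac1{\operatorname{vol}T}\int\Phi_T^\beta\le C\|\beta\|_1 .\tag{2.1}$$
The same bound holds for averages over large cubes, which are nearly tiled by large descendants.

Fix a large $L$. Put $\psi_0(s,y)=f(P(e^s\tau_j)-e^sy)$ if $e^s>L$ and $y$ lies in a child of $\tau_j$ of scale at most $Le^{-s}$. Put $\psi_0=0$ otherwise. Then $\Phi^{\psi_0}_T(x)=f(P(S)-x)$, where $S\ni x$ is the smallest descendant of scale greater than $L$. This is close to $f(P(T)-x)$ except near the boundaries of the tiles of $\mathcal D_L(T)$. The exceptional proportion tends to zero as $L\to\infty$.

By unique ergodicity, the means $\int\psi_0(s,y)\,dy$ tend to zero uniformly as $L\to\infty$. They are supported in an interval of $s$ of bounded length, so subtracting them changes $\Phi_T^{\psi_0}$ by a uniformly small amount. The resulting function can be approximated in $L^1$ by elements of $\mathcal A$, and (2.1) controls the error. ∎

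Let $\lambda$ be an ergodic joining of $\mathbb X_\sigma$ and $\mathbb X_{\sigma'}$, and let $Q_n=[0,n]^d$. Approximate a $\lambda$-generic pair of tilings by patches. This gives tiles $T_n,T_n'\supset Q_n$ such that the distribution of $(P(T_n)-x,P(T'_n)-x)$, for $x$ uniform in $Q_n$, tends to $\lambda$. We say that $(T_n,T_n')$ *represents* $\lambda$. Applying Lemma 2.2 to one coordinate and then to the other gives the following criterion.

**Corollary 2.3.** *If $n^{-d}\int_{Q_n}\Phi_{T_n}\Psi_{T_n'}\to0$ for all $\psi\in\mathcal A$ and all test functions $\psi'$, then $\lambda=\mu_\sigma\times\mu_{\sigma'}$.*

## 3. Disjointness in arbitrary dimension

Call $\sigma$ *algebraic* if $e^\gamma$ is algebraic for every $\gamma\in\Gamma_\sigma$.

**Theorem 3.1.** *Let $\sigma,\sigma'$ be algebraic schemes in $\mathbb R^d$ with $\mathbb Q\Gamma_\sigma\ne\mathbb Q\Gamma_{\sigma'}$. Then $\mathbb X_\sigma$ and $\mathbb X_{\sigma'}$ are disjoint.*

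**Example 3.2.** The square and triangle schemes of [SS] have rational scales. The number $\log2$ lies in the span for the triangles but not in the span for the square, so their systems are disjoint.

We need the following consequence of [Bo, Theorem 7], see also [BD, §3].

**Theorem 3.3** (Bourgain). *For each $\kappa>0$ there is $k\in\mathbb N$ with the following property. For each $C$, we have $\mathbb E\,e^{2\pi i\eta a_1\cdots a_k}\to0$ as $|\eta|\to\infty$, uniformly over independent identically distributed $a_i\in[3/4,3/2]$ satisfying $\mathbb P(a_i\in B)\le C|B|^\kappa$ for all intervals $B$.*

For a homothety $g(x)=ax+b$ with $a>0$, let $U_gf=a^{d/2}f\circ g$. This is a unitary operator on $L^2(\mathbb R^d)$. The next lemma is the main step, and it requires no arithmetic assumption.

**Lemma 3.4.** *Let $f_m=\Psi_{\tau,s_m}$, where $\tau$ is a prototile and $s_m\to\infty$, and let $h_m$ be bounded in $L^2$. Let $\nu_m$ be measures on a fixed compact set of homotheties, with $\nu_m\{a\in B\}\le C|B|^\kappa$ for all intervals $B$. Then*
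$$\int|\langle h_m,U_gf_m\rangle|\,d\nu_m(g)\to0 .$$

*Proof.* Suppose not, and drop the index $m$. After passing to a subsequence and changing signs, $\langle h,U_gf\rangle\ge\varepsilon$ on a set of measure at least $\varepsilon$. Let $\theta>0$ be small, to be chosen last. Restrict $\nu$ to a part of this set that has diameter at most $\theta$ and measure bounded below, and normalize. This changes $C$, but not $\kappa$ or $\varepsilon$.

Put $M=\int U_g\,d\nu$, and take $k$ from Theorem 3.3. Since $\|Mf\|\ge\varepsilon/\|h\|$, the spectral theorem gives
$$\langle(M^*M)^kf,f\rangle\ge\varepsilon_1,$$
with $\varepsilon_1>0$ independent of $m$ and $\theta$. Now $(M^*M)^k=\mathbb E\,U_g$ for a random homothety $g$ within $O(\theta)$ of the identity. Its ratio $a$ is a product of $k$ independent quotients, each distributed like the quotient of two independent ratios drawn from $\nu$. Therefore $\varphi(\eta)=\mathbb E\,e^{2\pi ia\eta}$ tends to zero at infinity, uniformly in $m$.

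Fix $n$, and split $\mathcal D_{e^{-n}}(\tau)$ into translation classes. Let $A$ be the orthogonal projection onto the functions supported in $\tau$ that look the same on all the tiles of each class. For large $m$ we have $Af=f$, and hence
$$\varepsilon_1^2\le C\,\mathbb E\|AU_gf\|^2=C\,\mathbb E\sum_S\operatorname*{avg}_{S'}\int_{gS}f(y)f(y+au)\,dy .\tag{3.1}$$
Here $S'=S+u$ ranges over the class of $S$.

Replace the last integral by $\int(f1_S)(y)\,(f1_{S'})(y+au)\,dy$. For fixed $n$, the total error tends to zero with $\theta$, uniformly in $m$. By Plancherel's theorem, the expectation of the new integral is at most
$$C(\operatorname{vol}S)^{1/2}\Big(\int|\widehat{f1_S}(\xi)|^2\,|\varphi(u\cdot\xi)|^2\,d\xi\Big)^{1/2}.$$
As $m\to\infty$, the mass of $|\widehat{f1_S}|^2$ escapes to infinity. For large $\xi$, the factor $\varphi(u\cdot\xi)$ is small unless $|u\cdot\xi|\le e^{-n}|\xi|$.

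The tiles $S'$ satisfying this inequality lie in a slab of width $O(e^{-n})$. If the class has total volume $v$, they form a proportion $O(e^{-n}/v)$ of it. In the limit, the class therefore contributes at most $Cv(e^{-n}/v)^{1/2}\le Ce^{-n/2}$ to (3.1). There are polynomially many classes. Taking first $n$ large and then $\theta$ small gives a contradiction. ∎

*Proof of Theorem 3.1.* Let $(T_n,T_n')$ represent an ergodic joining, and fix a large $s$. Consider the pairs $S\in\mathcal D_{e^s}(T_n)$, $S'\in\mathcal D_{e^s}(T_n')$ that meet each other and meet $Q_n$. Each tile belongs to boundedly many pairs. For each pair, place mass $e^{ds}n^{-d}$ at $g=\phi_{S'}^{-1}\phi_S$. This defines a measure $\nu_{n,s}$ on a fixed compact set of homotheties. We claim that
$$\limsup_{n\to\infty}\nu_{n,s}\{\log a\in B\}\le C|B|^\kappa\tag{3.2}$$
for all intervals $B$, with $C$ and $\kappa>0$ independent of $s$.

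We may assume that $\Gamma_{\sigma'}\not\subset\mathbb Q\Gamma_\sigma$. Choose an additive $\chi:\mathbb R\to\mathbb Q$ that vanishes on $\Gamma_\sigma$ but not on $\Gamma_{\sigma'}$. It is not a multiple of the identity on $\Gamma_{\sigma'}$, because that group has rank at least two. Fix generators of $\Gamma_\sigma+\Gamma_{\sigma'}$. By Baker's theorem [Ba, Theorem 3.1], there is $D$ such that every non-zero element of word length at most $m$, where $m\ge2$, has absolute value at least $m^{-D}$.

Given a short interval $B$, put $m=|B|^{-1/(2D)}$. Group the pairs by the types of $S,S'$ and by their ancestors in $\mathcal D_{e^{s+m}}(T_n)$ and $\mathcal D_{e^{s+m}}(T_n')$. Within a group, the values of $\log|S|$ differ by elements of $\Gamma_\sigma$ of word length $O(m)$, and similarly for $S'$.

Thus at most one value of $\log a=\log|S|-\log|S'|$ in the group lies in $B$, and this value determines $\chi(\log|S'|)$. By Lemma 2.1, the corresponding tiles $S'$ fill a proportion $O(m^{-1/10})$ of their ancestor. Each ancestor belongs to boundedly many groups, so (3.2) follows.

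Up to $o(n^d)$, the integral $\int_{Q_n}\Phi_{T_n}\Psi_{T_n'}$ is the sum over all pairs of
$$|S|^d\int\Phi_{\tau_i,\log|S|}(y)\,\Psi_{\tau_j,\log|S'|}(gy)\,dy,$$
where $i,j$ are the types. The numbers $\log|S|-s$ and $\log|S'|-s$ are bounded. Given $\varepsilon>0$, uniform continuity allows us to round them to a finite set $E$ that is independent of $s$. Let $\nu_s$ be a limit of $\nu_{n,s}$ along a suitable subsequence. Then
$$\limsup_n\frac1{n^d}\Big|\int_{Q_n}\Phi_{T_n}\Psi_{T_n'}\Big|\le\varepsilon+C\sum_{i,j}\sum_{x,x'\in E}\int|\langle\Phi_{\tau_i,s+x},U_g\Psi_{\tau_j,s+x'}\rangle|\,d\nu_s(g).$$
By (3.2) and Lemma 3.4, the sum tends to zero as $s\to\infty$. Corollary 2.3 completes the proof. ∎

## 4. Coincidences and the velocity function

From here on $d=1$, the only prototile is $I=[0,1]$, and $|\cdot|$ also denotes Lebesgue measure. A scheme is a point of the open simplex
$$\Sigma_N=\{r\in(0,1)^N:\ r_1+\dots+r_N=1\},$$
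which lists the lengths of the children from left to right. We write $\mathbb X_r$, $\mu_r$ and $r_{\min}=\min r_i$. The descendants of $T$ are indexed by words $w$ and denoted by $T_w$. In particular $I_w=[c_w,c_w+r_w]$, and $\phi_w=\phi_{I_w}$. The length of $w$ is the *generation* of $T_w$. Let $\mathcal E(T)$ be the set of endpoints of all descendants of $T$.

Call $r$ *transcendental* if $r_1,\dots,r_{N-1}$ are algebraically independent. Such a scheme is incommensurable. Moreover, $\mathbb Z[r]$ is a polynomial ring in which $r_1,\dots,r_N$ are distinct primes.

Let $T$ be subdivided by $r$ and $T'$ by $r'$. If $r=r'$, the *coincidence set* $K(T,T')$ is the union of their common descendants. If $r\ne r'$, we put $K(T,T')=\varnothing$.

### 4.1. The velocity function

Given a vector $\dot r$ with zero sum, define $\dot r_w$ and $\dot c_w$ by the Leibniz rule. Let $\Lambda$ vanish outside $(0,1)$, be affine on each $I_i$, and satisfy $\Lambda(c_i)=\dot c_i$. Put $V=\sum_wr_w\,\Lambda\circ\phi_w^{-1}$. The terms of generation $n$ add up to a function that is uniformly Lipschitz and exponentially small, so $V$ is $\frac12$-Hölder. Also $V(0)=V(1)=0$, and
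$$V(\phi_wy)=\dot c_w+\dot r_wy+r_wV(y).\tag{4.1}$$
Thus $V(c_w)=\dot c_w$ is the velocity of the endpoint $c_w$ when the scheme moves in the direction $\dot r$.

For a derivation $\partial$ of the field $\mathbb R$, take $\dot r=\partial r$ and define
$$V_T^\partial(\phi_Ty)=\partial c_T+y\,\partial|T|+|T|V(y).$$
By (4.1),
$$V_T^\partial|_S=V_S^\partial\quad(S\preceq T),\qquad V^\partial_{T+u}(x+u)=V^\partial_T(x)+\partial u .\tag{4.2}$$

Let $r\in\Sigma_N$ and $r'\in\Sigma_{N'}$ be transcendental. Derivations extend along field extensions in characteristic zero. We may therefore choose $\partial_1,\partial_2$ with $\partial_1r=e_1-e_N$ and $\partial_2r'=e_1-e_{N'}$, taking $\partial_1=\partial_2$ if $r=r'$. On $T\cap T'$ define the continuous function
$$W=\big(V_T^{\partial_1}-V_{T'}^{\partial_1},\ V_T^{\partial_2}-V_{T'}^{\partial_2}\big).$$

**Theorem 4.1.** *Every level set of $W$ is contained in $K(T,T')$ up to a null set.*

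The proof uses four lemmas.

**Lemma 4.2.** *Let $r\in\Sigma_N$ and $x\in(0,1)$, and put $\delta_h=\big(V(x+h)+V(x-h)-2V(x)\big)/h$. If $x\notin\mathcal E(I)$, then $\liminf_{h\downarrow0}|\delta_h|<\infty$ for every $\dot r$. If $x\in\mathcal E(I)$ and $\dot r=e_1-e_N$, then $\delta_h\to\infty$ as $h\downarrow0$.*

*Proof.* If $x$ is not an endpoint, there are arbitrarily long words $w$ with $\phi_w^{-1}x\in[r_{\min}^2,1-r_{\min}^2]$. Take $h=r_{\min}^2r_w$ and use (4.1).

If $\dot r=e_1-e_N$, then $V\ge0$ and
$$V(r_1y)=y+r_1V(y),\qquad V(1-r_Ny)=y+r_NV(1-y).$$
Hence $V(h)/h$ and $V(1-h)/h$ tend to infinity. Apply (4.1) on each side of $x$. ∎

**Lemma 4.3.** *Let $r,r'$ be transcendental. If $\mathcal E(T)$ and $\mathcal E(T')$ agree on an open interval $J\subset T\cap T'$, then $r=r'$ and $K(T,T')$ contains almost every point of $J$.*

*Proof.* Almost every point of $J$ lies in a descendant $S'$ of $T'$ with $S'\subset S\subset J$ for some $S\preceq T$. Fix such $S,S'$. Put $\mathcal R=\mathbb Z[r]$ and $\mathcal R'=\mathbb Z[r']$.

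The differences of points of $\mathcal E(S)$ generate the group $|S|\mathcal R$, and similarly for $S'$. Hence $a\mathcal R'\subset\mathcal R$, where $a=|S'|/|S|$. So $a(r_i')^k\in\mathcal R$ for all $k\ge0$, and unique factorization gives $r'_i\in\mathcal R$. By symmetry, $\mathcal R=\mathcal R'$.

The child $S_i'$ contains some $S_w$, so the prime $r_i'$ divides $r_w$. It therefore equals one of the $r_j$. The $r_i'$ are distinct and sum to one, so $r'$ is a permutation of $r$.

Consider the total degree on $\mathcal R$. If the last letter of $w$ is not $1$, then $\deg c_w$ equals the length of $w$, by induction. So the endpoints of the tiles of generation $n$ in $I$ are exactly the endpoints of degree at most $n$. The same holds for $r'$.

The map $\phi_S^{-1}\phi_{S'}$ has the form $c\mapsto ac+b$ with $a,b\in\mathcal R$. For $n\ge\deg b$, we have $\deg c\le n$ if and only if $\deg(ac+b)\le n+\deg a$. Thus, for all large $n$, each descendant of $S'$ of generation $n$ is a descendant of $S$ of generation $n+\deg a$. Comparing two consecutive generations gives $r=r'$. It follows that $S'\subset K(T,T')$. ∎

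**Lemma 4.4.** *If $r=r'$ is transcendental, then $|K(I,I+u)|\to0$ as $u\to0$, $u\ne0$.*

*Proof.* Write $\partial=\partial_1$, and fix a large $M$. Outside a set of measure $O(1/M)$, the points $x$ and $x-u$ lie in the same tile $I_w\in\mathcal D_{M|u|}(I)$. By (4.1),
$$V(x)-V(x-u)=u\,\partial r_w/r_w+O(M|u|).$$
If $x\in K(I,I+u)$, the left side equals $\partial u$ by (4.2). So $\partial r_w/r_w$ lies within $O(M)$ of $\partial u/u$.

Now $\partial r_w/r_w=\chi(\log r_w)$ for the additive function $\chi(y)=e^{-y}\partial(e^y)$, which has opposite signs at $\log r_1$ and $\log r_N$. By Lemma 2.1, the total length of these tiles tends to zero with $u$. ∎

**Lemma 4.5.** *Let $0<\varepsilon<r_{\min}/4$, and let $g$ be an increasing affine map other than the identity. Suppose that $|g'-1|<\varepsilon$ and $|g(c_U)-c_U|<\varepsilon|U|$ for a tile $U$. Then $U$ is tiled, up to a null set, by descendants $S$ with*
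$$\varepsilon|S|\le|g(c_S)-c_S|\le(2\varepsilon/r_{\min})|S| .$$

*Proof.* Take the maximal descendants that satisfy the left inequality. They cover every point not fixed by $g$. The parent $S^+$ of such a tile violates the inequality, so $|g(c_S)-c_S|\le2\varepsilon|S^+|$. ∎

*Proof of Theorem 4.1.* Let $Z$ be the part of a level set that lies outside $K(T,T')$, and suppose that $|Z|>0$. We first prove the following claim.

$(*)$ *Let $S_n\preceq T$ and $S_n'\preceq T'$. Suppose that $\phi_{S_n}^{-1}S_n'\to J$, with $|I\cap J|>0$, and that the relative measure of $Z$ in $S_n\cap S_n'$ tends to one. Then $r=r'$, and $K(I,J)$ has full measure in $I\cap J$.*

Write $V,V'$ for the velocity functions of $r,r'$ associated with one of the two derivations. In the coordinate $\phi_{S_n}^{-1}x$, the corresponding component of $W/|S_n|$ is an affine function plus a function converging uniformly to $V-|J|\,V'\circ\phi_J^{-1}$. It is constant on most of the interval, so this limit is affine on $I\cap J$. By Lemma 4.2, applied to both derivations, $\mathcal E(I)$ and $\mathcal E(J)$ agree on the interior of $I\cap J$. Lemma 4.3 gives $(*)$.

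Let $x_0$ be a density point of $Z$. Take $S_n\in\mathcal D_{1/n}(T)$ containing $x_0$, and $S'_n\in\mathcal D_{|S_n|/2}(T')$ containing the midpoint of $S_n$. Along a subsequence, $(*)$ applies. Hence $r=r'$, and $I_w=J_v$ for some words $w,v$.

Put $U_n=(S_n)_w$ and $U_n'=(S'_n)_v$, and let $g_n$ be the increasing affine map from $U_n$ onto $U_n'$. The relative measure of $Z$ in $U_n$ tends to one. In particular $U_n\ne U_n'$, because $Z$ avoids the coincidence set.

For fixed small $\varepsilon$ and large $n$, Lemma 4.5 applies to $g_n$ and $U_n$. In one of the resulting tiles $S$, the set $Z$ has at least the relative measure that it has in $U_n$. Apply $(*)$ to the pairs $(S,g_nS)$ along a subsequence. The limit is $J=I+u$ with $\varepsilon\le|u|\le2\varepsilon/r_{\min}$, and we obtain $|K(I,I+u)|=1-|u|$. For small $\varepsilon$, this contradicts Lemma 4.4. ∎

## 5. Averaging over the parameter

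This is the only section in which a null set of transcendental schemes is discarded.

**Theorem 5.1.** *There is a set $\mathcal G_N\subset\Sigma_N$ of full measure, consisting of transcendental schemes, with the following property. Let $r\in\mathcal G_N$, $\psi\in\mathcal A$ and $u\in\mathbb Z[r]$. Then every weak-$*$ limit in $L^\infty$ of $\Phi_{I,t}\Phi_{I+u,t}$, as $t\to\infty$, vanishes almost everywhere outside $K(I,I+u)$.*

Fix $\psi\in\mathcal A$ and a compact segment $r(\alpha)=r^0+\alpha(e_1-e_N)$, $\alpha\in\Omega$, in $\Sigma_N$. Constants may depend on both. Dots denote derivatives in $\alpha$, and $\Phi_t=\Phi_{I,t}$. The function $V$ is taken with $\dot r=e_1-e_N$ and extended with period one. It depends continuously on $r$.

The first lemma says that over a short interval of parameters, the tiles of an intermediate scale move almost rigidly.

**Lemma 5.2.** *Let $t$ be large and $\ell=e^{-2t/3}$. Let $\Omega_0\subset\Omega$ be an interval of length at most $\ell$, and let $\alpha_0\in\Omega_0$. Let $w$ range over the words with $I_w\in\mathcal D_\ell(I)$ at $\alpha_0$, and put $f_w=\Phi_{[0,r_w],t}$, computed at $\alpha_0$. Then, for $\alpha\in\Omega_0$,*
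$$\Phi_t(x)=\sum_wf_w\big(x-c_w(\alpha)\big)+O(te^{-t/3}).$$
*Moreover $\dot c_w,\ddot c_w=O(1)$, and $f_w$ has a primitive of size $O(e^{-t})$ that is supported in $[0,\ell]$.*

*Proof.* The number $c_w$ is a sum whose $j$-th term is a product of $j-1$ ratios and one $c_i$. The first two derivatives of these terms are summable, which bounds $\dot c_w$ and $\ddot c_w$. The words $w$ have length $O(t)$, so $\dot r_w=O(tr_w)$ and $r_w\asymp\ell$ on $\Omega_0$.

A non-zero term of $\Phi_{[0,r_w],t}(y)$ has the form
$$\psi\Big(t+\log(r_wr_v),\ \frac{y-r_wc_v}{r_wr_v}\Big),\qquad r_wr_v\asymp e^{-t}.$$
Its derivative in $\alpha$ is $O(t\ell e^t)$, so it changes by $O(t\ell^2e^t)=O(te^{-t/3})$ on $\Omega_0$. This proves the approximation. Each term has integral zero and is supported in an interval of length $O(e^{-t})$, which gives the last assertion. ∎

**Lemma 5.3.** *Put $Z(y)=V(y_1)-V(y_2)-V(y_3)+V(y_2+y_3-y_1)$. There is $c>0$ such that $\operatorname{vol}\{y\in[0,1]^3:|Z(y)|<\delta\}\le C\delta^c$, uniformly on $\Omega$.*

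*Proof.* It suffices to find $k\ge2$ such that every cube of side $\ell\le1$, when cut into $k^3$ equal cubes, has one on which $|Z|\ge\ell/k$. Iteration then bounds the measure of $\{|Z|<k^{-n}\}$ by $(1-k^{-3})^n$.

Suppose that for each $k$ there is a parameter and a cube, of side $\ell_k$, for which this fails. On that cube, each of the four arguments of $V$ crosses boundedly many endpoints of the periodic extension of $\mathcal D_{\ell_k}(I)$. So there is a subcube of side $c_0\ell_k$, with $c_0>0$ fixed, on which each argument stays in one tile.

Rescale this subcube to unit size. By (4.1), $Z/\ell_k$ becomes an affine function plus four affinely rescaled copies of $V$. The rescalings lie in a compact non-degenerate family, so along a subsequence the four copies converge uniformly. Since $|Z|/\ell_k<1/k$ on an $O(1/k)$-dense set, the sum of their limits is affine.

A mixed difference in $y_2$ and $y_3$ annihilates the first three terms. It follows that $V$, at the limiting parameter, is affine on an interval. This contradicts Lemma 4.2. ∎

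Define the non-negative quantity
$$q_t(\alpha)=\int|\widehat{\Phi_t}|^4=\int\Phi_t(y_1)\Phi_t(y_2)\Phi_t(y_3)\Phi_t(y_2+y_3-y_1)\,dy .$$

**Lemma 5.4.** *There is $c>0$ such that $\int_\Omega\sup_{s\ge t}q_s(\alpha)^{1/2}\,d\alpha\le Ce^{-ct}$.*

*Proof.* Cut $\Omega$ into intervals $\Omega_0$ of length between $\ell/2$ and $\ell$, and apply Lemma 5.2 on each. Up to $O(te^{-t/3})$, the function $q_t$ is a sum over quadruples of words of terms $R(b(\alpha))$. Here $b=c_{w_2}+c_{w_3}-c_{w_1}-c_{w_4}$ and
$$R(b)=\int f_{w_1}(z_1)f_{w_2}(z_2)f_{w_3}(z_3)f_{w_4}(z_2+z_3-z_1+b)\,dz .$$
We have $R=O(\ell^3)$, and $R$ has a primitive of size $O(e^{-t}\ell^3)$. Only quadruples with $b(\alpha_0)=O(\ell)$ contribute. There are $O(1)$ of these for each triple $w_1,w_2,w_3$, and $O(\ell^{-3})$ in all.

Put $\delta=e^{-t/6}=\ell^{1/4}$. By Hölder continuity, $\dot b(\alpha_0)=-Z(y)+O(\ell^{1/2})$ on $I_{w_1}\times I_{w_2}\times I_{w_3}$. By Lemma 5.3, the quadruples with $|\dot b(\alpha_0)|<2\delta$ contribute $O(\delta^c)$ to $q_t$.

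For the other quadruples, $|\dot b|\ge\delta$ and $\ddot b=O(1)$ on $\Omega_0$. Integration by parts gives
$$\int_{\Omega_0}R(b(\alpha))\,d\alpha=O(e^{-t}\ell^3/\delta).$$
Their total contribution is $O(\ell e^{-t/6})$. Summing over $\Omega_0$, we find that $\int_\Omega q_t\,d\alpha$ decays exponentially.

Finally, $q_s$ is non-negative and uniformly Lipschitz in $s$. Hence $\sup_{s\ge t}q_s^2\le C\int_t^\infty q_s\,ds$, and Hölder's inequality gives the lemma. ∎

*Proof of Theorem 5.1.* Regard $u$ as an integer polynomial in $r_1,\dots,r_{N-1}$, and put
$$W_u(x)=V(x)-V(x-u)-\dot u .$$
Let $J$ be a compact interval. Suppose that $J\subset(0,1)\cap(u,1+u)$ and that $W_u\ne0$ on $J$, for all $\alpha\in\Omega$. We show that
$$p_t(\alpha)=\int_J\Phi_t(x)\Phi_t(x-u)\,dx$$
tends to zero for almost every $\alpha\in\Omega$.

Cut $\Omega$ into intervals $\Omega_0$ as before, and put $q^*=\sup_{s\ge t/4}q_s$. Choose $\alpha_0\in\Omega_0$ at which $(q^*)^{1/2}$ is at most its average over $\Omega_0$. Apply Lemma 5.2, and discard the tiles within $O(\ell)$ of the ends of $J$. Up to $O(te^{-t/3})$, the function $p_t$ is then a sum of $O(1/\ell)$ terms $R(b(\alpha))$, where now
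$$R(b)=\int f_w(z)f_v(z-b)\,dz,\qquad b=c_v+u-c_w=O(\ell),\qquad c_w\in J .$$
Since $\dot b=-W_u(c_w)+O(\ell^{1/2})$, the speed $|\dot b|$ is bounded below on $\Omega_0$. Therefore
$$\int_{\Omega_0}|R(b(\alpha))|\,d\alpha\le C\|R\|_1\le C\ell^{1/2}\|\hat f_w\|_4\|\hat f_v\|_4\le C\ell^2q^*(\alpha_0)^{1/2}.$$
The last step uses $\|\hat f_w\|_4^4=r_w^3\,q_{t+\log r_w}(\alpha_0)$.

Summing and using Lemma 5.4, we obtain $\int_\Omega|p_t|\,d\alpha\le Ce^{-ct}$. So for almost every $\alpha$, the function $t\mapsto p_t(\alpha)$ is integrable on $[0,\infty)$. It is also Lipschitz, and hence tends to zero.

For fixed $u$ and $J$, the conditions imposed on $r$ define an open subset of $\Sigma_N$. By Fubini's theorem, $p_t\to0$ for almost every $r$ in this set. Let $\mathcal G_N$ consist of the transcendental $r$ that are not exceptional for any $u$, any $\psi\in\mathcal A$ and any $J$ with rational endpoints.

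For $r\in\mathcal G_N$, every weak-$*$ limit vanishes almost everywhere on $\{W_u\ne0\}$. For the pair $(I,I+u)$ we have $W=(W_u,W_u)$, so Theorem 4.1 completes the proof. ∎

## 6. Correlations are supported on coincidences

Put $\mathcal G=\bigcup_N\mathcal G_N$. We now pass from the countably many pairs in Theorem 5.1 to all pairs, allowing their position to vary with $t$.

**Theorem 6.1.** *Let $r\in\mathcal G$, let $r'$ be transcendental, let $\psi\in\mathcal A$, and let $\psi'$ be a test function. Suppose that $T_n\to T$ and $T_n'\to T'$ are non-degenerate intervals, and that $t_n\to\infty$. Then every weak-$*$ limit $H$ of $\Phi_{T_n,t_n}\Psi_{T_n',t_n}$ vanishes almost everywhere outside $K(T,T')$.*

*Proof.* By an affine change of variable, we may assume that $T_n=I$. Abbreviate the two functions to $\Phi_n$ and $\Psi_n$. We prove the theorem in two stages:

1. for $r'=r$, $\psi'=\psi$ and $T_n'$ a translate of $I$;
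2. in general.

The same argument serves for both.

Fix $k$. A permutation $\pi$ of $k$ letters acts on $T_n'$ by translating each tile $(T_n')_w$ of generation $k$ onto $(T_n')_{\pi w}$, which has the same length. This is a measure-preserving action of the symmetric group, and for large $n$ it leaves $\Psi_n$ invariant. Averaging over the group is an orthogonal projection. Hence, for a finite union $E$ of compact intervals in the interior of $I\cap T'$,
$$\Big|\int_E\Phi_n\Psi_n\Big|^2\le\frac C{k!}\sum_\pi\int(1_E\Phi_n)(x)\,(1_E\Phi_n)(\pi x)\,dx .\tag{6.1}$$

On a tile of generation $k$ we have $\pi x=x+u_n$, where $u_n$ converges to some $u$. There the integrand is $\Phi_{I,t_n}\Phi_{I-u_n,t_n}$, multiplied by an indicator function that converges in measure.

We claim that the weak-$*$ limits of this product vanish outside $K(I,I-u)$. In stage 1, $u_n=c_{\pi w}-c_w$ is a fixed element of $\mathbb Z[r]$, so Theorem 5.1 applies. In stage 2, the claim is the result of stage 1.

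Now let $\pi$ act on the limit interval $T'$, and consider $x$ with $\pi x=x+u$. By (4.2),
$$V^\partial_{T'}(\pi x)-V^\partial_{T'}(x)=\partial u .$$
If also $x\in K(I,I-u)$, then (4.2) gives $V_I^\partial(\pi x)-V_I^\partial(x)=\partial u$, and so $W(\pi x)=W(x)$. Passing to the limit in (6.1), we obtain
$$\Big|\int_EH\Big|^2\le C\,\mathbb P\big(x\in E,\ \pi x\in E,\ W(x)=W(\pi x)\big),$$
where $x\in T'$ and $\pi$ are uniform and independent. The constant does not depend on $k$ or $E$.

The letters of the address of $x$ are independent and identically distributed. For fixed $m$, with probability tending to one as $k\to\infty$, the permutation maps $\{1,\dots,m\}$ to a disjoint set. So the law of $(x,\pi x)$ converges weakly to the uniform measure on $T'\times T'$. The event above is closed, and therefore
$$\Big|\int_EH\Big|^2\le C\operatorname{vol}\{(x,x')\in E\times E:\ W(x)=W(x')\}.$$
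By approximation, this holds for every measurable $E\subset I\cap T'$. If $E$ avoids $K(I,T')$, the right side is zero by Theorem 4.1 and Fubini's theorem. ∎

## 7. Classification of joinings

For $b\in\mathbb R$, let $\Delta_b$ be the image of $\mu_r$ under $\mathcal T\mapsto(\mathcal T,\mathcal T-b)$.

**Theorem 7.1.** *Let $r,r'\in\mathcal G$.*

1. *If $r\ne r'$, then $\mathbb X_r$ and $\mathbb X_{r'}$ are disjoint. Equivalently, every pair of tilings equidistributes in $\mathbb X_r\times\mathbb X_{r'}$ with respect to $\mu_r\times\mu_{r'}$.*
2. *The ergodic self-joinings of $\mathbb X_r$ are $\mu_r\times\mu_r$ and the measures $\Delta_b$, $b\in\mathbb R$.*

*Proof.* Let $(T_n,T_n')$ represent an ergodic joining $\lambda$. Let $H$ be a weak-$*$ limit of $\Phi_{T_n}(nx)\Psi_{T_n'}(nx)$ on $[0,1]$. By Corollary 2.3, $\lambda$ is the product measure if $\int H=0$ for every such limit.

Boundedly many tiles of $\mathcal D_n(T_n)$ and $\mathcal D_n(T'_n)$ meet $[0,n]$. After division by $n$ and passage to a subsequence, they converge to intervals $S_i$ and $S_j'$. By Theorem 6.1, $H$ vanishes outside $\bigcup_{i,j}K(S_i,S_j')$. This proves (1).

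Now let $r=r'$, and consider the compact sets
$$\mathcal O_L=\{(A,A-b):\ A\in\mathscr C,\ |b|\le L\}.$$
Suppose that $\lambda(\mathcal O_L)>0$ for some $L$. By ergodicity, almost every pair has the form $(\mathcal T,\mathcal T-b)$. No tiling in $\mathbb X_r$ is periodic, because the system is minimal and has infinitely many tile lengths. So $b$ is a well-defined invariant function, and $\lambda=\Delta_b$.

We may therefore assume that $\lambda(\mathcal O_L)=0$ for every $L$. It suffices to show that $\int_UH=0$ for each common descendant $U\subset(0,1)$ of some $S_i$ and $S_j'$. There are descendants $U_n\preceq T_n$ and $U_n'\preceq T'_n$ such that $U_n/n$ and $U_n'/n$ both tend to $U$. Let $g_n$ be the increasing affine map from $U_n$ onto $U_n'$. Its slope $a_n$ tends to one.

Fix $\eta>0$. By Lemma 4.4, there is $\varepsilon<\min(\eta,r_{\min}/4)$ such that $|K(I,I+u)|\le\eta$ whenever $0<|u|\le2\varepsilon/r_{\min}$. By Theorem 6.1 and compactness, there is $L$ such that
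$$\Big|\int\Phi_S\Psi_{S'}\Big|\le C\eta|S|\tag{7.1}$$
whenever
$$|S|\ge L,\qquad \Big|\frac{|S'|}{|S|}-1\Big|\le\frac1L,\qquad \varepsilon\le\frac{|c_{S'}-c_S|}{|S|}\le\frac{2\varepsilon}{r_{\min}} .$$
Here $C$ depends only on $r$ and the test functions.

Put $A_n=\{x\in U_n:|g_nx-x|\le L\}$. If $g_n$ is the identity, then $A_n=U_n$. Otherwise, for large $n$, tile $U_n$ as in Lemma 4.5. The tiles shorter than $L$ lie in $A_n$. For each remaining tile $S$, the bound (7.1) applies with $S'=g_nS$, and $|S\setminus S'|=O(\varepsilon|S|)$. In both cases,
$$\Big|\int_{U_n}\Phi_{T_n}\Psi_{T_n'}\Big|\le C\eta|U_n|+C|A_n| .\tag{7.2}$$

It remains to show that $|A_n|=o(n)$. The map $g_n$ carries $\mathcal D_1(U_n)$ to $\mathcal D_1(U_n')$, except inside descendants whose length lies between $1$ and $1/a_n$. By (2.1), there are $o(n)$ such descendants.

Thus, for all $x\in A_n$ outside a set of measure $o(n)$, the pair $(P(T_n)-x,P(T_n')-x)$ lies within $o(1)$ of $\mathcal O_L$. It follows that
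$$\limsup_n|A_n|/n\le\lambda(\mathcal O_L)=0 .$$
Since $\eta$ is arbitrary, (7.2) gives $\int_UH=0$. Hence $\lambda=\mu_r\times\mu_r$.

Finally, the measures $\Delta_b$ are ergodic. The product measure gives zero mass to every $\mathcal O_L$, so by what we have proved it is its own ergodic decomposition. ∎

**Corollary 7.2.** *Let $r\in\mathcal G$. The system $(\mathbb X_r,\mu_r)$ is weakly mixing and has minimal self-joinings of all orders. Its only measurable automorphisms are translations, and it has no non-trivial proper factors. For each $t>0$, the inflation $F_t$ is injective on a set of full measure, so the hierarchy of supertiles is almost surely unique.*

*Proof.* Weak mixing is the ergodicity of $\mu_r\times\mu_r$. A weakly mixing flow with two-fold minimal self-joinings has minimal self-joinings of all orders [RT]. The graph of an automorphism carries an ergodic joining, which must be some $\Delta_b$.

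Conditional expectation onto a factor also defines a self-joining. By Theorem 7.1, it acts on functions of mean zero as an average of translations against a measure $\nu$ of mass at most one. Since it is a projection, $\hat\nu\in\{0,1\}$ almost everywhere with respect to the spectral type, which has no atoms. If the factor is non-trivial, then $\hat\nu=1$ at uncountably many points. This forces $\nu=\delta_0$, so the factor is the whole system.

By unique ergodicity, $F_t$ preserves $\mu_r$. The preimage of the Borel $\sigma$-algebra under $F_t$ is a non-trivial translation-invariant $\sigma$-algebra. It is therefore the whole $\sigma$-algebra, up to null sets. ∎

**Remark 7.3.** Disjointness fails for some pairs of distinct incommensurable schemes. The patches generated from one interval by $r$ and by its second iterate $(r_ir_j)_{i,j}$ share a positive density of endpoints. A limiting joining then gives positive mass to the closed set of pairs with a common endpoint in $[0,1]$, which is null for the product measure.

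## 8. Möbius disjointness

Let $\boldsymbol\mu$ denote the Möbius function.

**Theorem 8.1.** *Let $r\in\mathcal G$. For every $\mathcal T\in\mathbb X_r$, $f\in C(\mathbb X_r)$ and $h>0$,*
$$\frac1M\sum_{m\le M}\boldsymbol\mu(m)f(\mathcal T-mh)\to0 .$$

By the prime number theorem, we may assume that $f$ is real, that $|f|\le1$ and that $\int f\,d\mu_r=0$. Put $a_m=f(\mathcal T-mh)$.

**Lemma 8.2.** *If $p<q\le(1+\varepsilon)p$ are primes, then*
$$\limsup_{M\to\infty}\frac1M\Big|\sum_{m\le M}a_{pm}a_{qm}\Big|\le C\varepsilon,$$
*where $C$ depends only on $r$.*

*Proof.* Approximate $\mathcal T$ on $[0,qhM]$ by $P(T_M)$, with error tending to zero. At most $C$ tiles of $\mathcal D_{qhM}(T_M)$ meet this interval. After division by $M$ and passage to a subsequence, they converge to intervals $S_i$. Outside a union of intervals of total length at most $C\varepsilon h$, every $x\in[0,h]$ has $px$ and $qx$ in the interior of the same $S_i$.

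Let $J$ be a compact interval of such points. By unique factorization in $\mathbb Z[r]$, no quotient $r_w/r_v$ equals $p/q$. Hence $K(S_i/p,S_i/q)=\varnothing$. Apply Theorem 6.1 with $t=\log(pM)$, shifting the first argument of $\psi'$ by $\log(q/p)$. Together with Lemma 2.2, it shows that $(\mathcal T-px,\mathcal T-qx)$, for $x\in MJ$, equidistributes with respect to $\mu_r\times\mu_r$.

Let $\lambda$ be a limit of the corresponding distributions over $x\in MJ\cap h\mathbb Z$. It is invariant under translation by $(ph,qh)$. The average of its translates by $(px,qx)$, $0\le x\le h$, is $\mu_r\times\mu_r$. By weak mixing, this measure is ergodic for translation by $(ph,qh)$, so $\lambda=\mu_r\times\mu_r$. Thus $J$ contributes $o(M)$ to the sum. ∎

*Proof of Theorem 8.1.* Fix a small $\varepsilon>0$. Let $\mathcal P_j$ be the set of primes in $[P_j,P_{j+1})$, where $P_j=(1+\varepsilon)^j$. By the prime number theorem, we can choose finitely many indices $j$ such that $\#\mathcal P_j\ge1/\varepsilon$ for each of them, and
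$$L=\sum_j\sum_{p\in\mathcal P_j}\frac1p\ge\frac1\varepsilon .$$
For large $M$, the Turán–Kubilius inequality gives
$$\sum_{m\le M}\boldsymbol\mu(m)a_m=-\frac1L\sum_j\sum_{m\le M/P_j}\boldsymbol\mu(m)\sum_{p\in\mathcal P_j}a_{pm}+O(\sqrt\varepsilon M).$$
By the Cauchy–Schwarz inequality and Lemma 8.2, the term with index $j$ is $O(\sqrt\varepsilon\,M\,\#\mathcal P_j/P_j)$. The whole expression is therefore $O(\sqrt\varepsilon M)$, and $\varepsilon$ is arbitrary. ∎
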